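\documentclass[hidelinks,12pt]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reals}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\mfd}{\mathcal M}
\newcommand{\tm}{\widetilde{\mathcal M}}
\newcommand{\tg}{\widetilde g}
\newcommand{\td}{\widetilde d}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\hg}{\widehat g}
\newcommand{\trm}{\widetilde{\operatorname{Rm}}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\riem}{Rm}
\DeclareMathOperator{\sectional}{Sec}
\DeclareMathOperator{\vol}{vol}
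\DeclareMathOperator{\inj}{inj}

\title{A short proof of the uniqueness of Ricci flows\\ from Reifenberg spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flower recently proved that a complete Ricci flow with scaling-invariant bounds on its curvature and injectivity radius, and with sectional curvature bounded below, is determined by its initial metric space if that space is uniformly Reifenberg.

We give a short proof of this theorem. Its core is one weighted $L^2$ estimate for the Ricci-DeTurck flow, in which the curvature term is bounded by the loss of volume along the flow. A Reifenberg space has almost no volume to lose, so this term can be absorbed. No heat kernel estimate or prior stability theorem is needed.

With one further lemma, the same proof works under a lower bound on the Ricci curvature alone.
\end{abstract}

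\section{Introduction}

Let $(g(t))_{t\in(0,T]}$ be a complete \emph{Ricci flow} on a connected manifold $\mfd^n$, that is, a smooth family of complete metrics with
\[
\del_tg(t)=-2\ric(g(t)).
\]
If the Ricci curvature is bounded below and the full curvature is bounded by a multiple of $1/t$, then the distance functions $d_{g(t)}$ have a limit $d_0$ as $t\searrow0$. This limit serves as the initial data, although it need not come from a smooth metric. One would like to know whether it determines the flow. Flower \cite{Flo26} showed that it does for the following class of spaces, under the hypotheses stated below.

\begin{definition}
A metric space $(\mathcal X,d)$ is \emph{uniformly Reifenberg} (of dimension $n$) if
\[
\sup_{p\in\mathcal X}d_{GH}\big(B_{r^{-1}d}(p,1),B_{\reals^n}(0,1)\big)\to0\qquad\text{as }r\searrow0,
\]
where $d_{GH}$ denotes the Gromov--Hausdorff distance.
\end{definition}

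\begin{theorem}[Flower \cite{Flo26}]\label{main}
Let $(\mfd^n,g(t))$ and $(\tm^n,\tg(t))$, $t\in(0,T]$, be complete Ricci flows which both satisfy
\begin{equation}\label{hyp}
|\riem|\leq\frac\alpha t,\qquad\inj\geq\sqrt{\frac t\alpha},\qquad\sectional\geq-1
\end{equation}
for some $\alpha>0$. Assume that their distance functions converge locally uniformly, as $t\searrow0$, to distance functions $d_0$ and $\td_0$, and let $\ph:\mfd\to\tm$ be a homeomorphism with $d_0=\ph^*\td_0$. If $(\mfd,d_0)$ is uniformly Reifenberg, then $\ph$ is a diffeomorphism and $g(t)=\ph^*\tg(t)$ for every $t\in(0,T]$.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{main}. Apart from textbook Riemannian geometry, it uses only the standard facts stated in the appendix.

\subsection{Earlier work}

For smooth initial data and bounded curvature, uniqueness is due to Hamilton \cite{Ham82} in the compact case and to Chen and Zhu \cite{CZ06} in the complete case. Kotschwar \cite{Kot14} gave a proof by weighted energy estimates, and Lee \cite{Lee25} relaxed the curvature bound to $\alpha/t$.

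For metric initial data, Deruelle, Schulze and Simon \cite{DSS22} studied flows out of Reifenberg spaces which have almost Euclidean distance coordinates. They showed that two such flows agree locally, in a suitable gauge, up to an error $e^{-C/t}$.

The proof of Theorem \ref{main} in \cite{Flo26} smooths $\ph$ by an extension of the Gromov--Katsuda embedding construction, and evolves the result by harmonic map heat flow. An induction using localised maximum principles shows that the evolving map remains a diffeomorphism. The decisive estimate is then supplied by the $L^\infty$ stability theorem of Chan, Lai and Lee \cite{CLL25}. That theorem rests on Gaussian bounds for the heat kernel of $\del_t-\Delta-R$ and its gradient, where $R$ is the scalar curvature, and on Petrunin's integral curvature bound. Chan, Lavoyer and Lee \cite{CLL26} have since extended it to flows with a $PIC_1$ lower bound, again using the heat kernel.

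Flower, Lee and Schulze \cite{FLS26} removed the Reifenberg and injectivity radius assumptions when $\sectional\geq0$, by constructing a $1$-Lipschitz harmonic map heat flow and comparing weighted volumes. They allow a negative lower curvature bound only for certain compact flows whose initial data is smooth outside a closed null set. Their results therefore neither contain nor follow from Theorem \ref{main}.

\subsection{An extension of the main result}

The sectional curvature bound enters our proof in a single line. Replacing that line gives the following statement, which we have not found in the literature.

\begin{theorem}\label{ricci}
Theorem \ref{main} remains true if the assumption $\sectional\geq-1$ in \eqref{hyp} is weakened to $\ric\geq-(n-1)$.
\end{theorem}

A Ricci lower bound is what is available for the flows that Simon and Topping \cite{ST21} construct from non-collapsed three-dimensional Ricci limit spaces.

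\subsection{Strategy of the proof, and outline}

We keep the gauge of \cite{Lee25,Flo26}. Suppose that $F_t:\mfd\to\tm$ are diffeomorphisms which solve the harmonic map heat flow
\begin{equation}\label{hmhf}
\del_tF_t=\Delta_{g(t),\tg(t)}F_t.
\end{equation}
Then $\hg(t):=(F_t)_*g(t)$ solves the \emph{Ricci-DeTurck flow} with background $\tg(t)$,
\begin{equation}\label{rdf}
\del_t\hg=-2\ric(\hg)+\mathcal L_W\hg,\qquad W^k=\hg^{ij}\big(\widehat\Gamma^k_{ij}-\widetilde\Gamma^k_{ij}\big),
\end{equation}
and $\del_tF_t=-W\circ F_t$. As in \cite{Flo26}, we start \eqref{hmhf} at a small time $s$ from a smoothing of $\ph$. The tensor $h:=\hg-\tg$ then has initial size $\delta(s)$, which tends to $0$ with $s$, but at no known rate. The difficulty is to keep $h$ comparable to $\delta(s)$ until a time independent of $s$. Its equation contains a term $\trm*h$, and even a bound $|\trm|\leq\eps/t$ with $\eps$ small would allow growth by a factor $(t/s)^{C\eps}$.

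We choose a point $(p,t)$ where $|h|$ is at least half of its supremum $m$, and integrate $|h|^2$ against the time-independent weight $\psi=\exp(-d_{\tg(t)}(p,\cdot)/r)$, where $r=\sqrt{t-s}$. This gives
\[
m^2\leq C\delta(s)^2+Cm^2\,r^{-n}\int_s^t\!\!\int\psi\,|\trm|.
\]
Up to a negligible error, the last integral is bounded by a multiple of the weighted volume lost between the times $s$ and $t$. That volume is at most almost Euclidean at time $s$, by volume comparison, and is still almost Euclidean at time $t$, by the Reifenberg condition. So the last term can be absorbed.

Several ingredients have appeared before. Lemma \ref{flat} is a form of the improved curvature decay of \cite[\S2]{DSS22}. The smoothing is Karcher's centre of mass construction \cite{Kar77}. Integral estimates for the Ricci-DeTurck flow are used in \cite{SSS08,DSS22}, among other places. A space-time curvature integral is bounded by the loss of volume in \cite[\S3.2]{CLL26}, as an input to the heat kernel argument. The simplification here comes from noticing that in the Reifenberg case this integral is \emph{small}, so that a crude $L^2$ estimate can replace the stability theory. We do not recover the full stability theorems of \cite{CLL25,CLL26}, which need no Reifenberg condition.

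In \S\ref{sec geometry} we draw two consequences of the Reifenberg condition, and in \S\ref{sec smoothing} we smooth $\ph$. The $L^2$ estimate is in \S\ref{sec rdf}, and the proof of Theorem \ref{main} is completed in \S\ref{sec unique}. Theorem \ref{ricci} is proved in \S\ref{sec ricci}, which is not needed for Theorem \ref{main}.

Throughout, $C$ and $c$ are positive constants depending only on $n$, which may change from line to line. We write $d_t$, $B_t$ and $\mu_t$ for the distance, balls and volume measure of $g(t)$, and add tildes for $\tg(t)$.

\section{Geometry at small times}\label{sec geometry}

From now until \S\ref{sec ricci} we assume the hypotheses of Theorem \ref{main}. In particular $\ric\geq-(n-1)$. The hypotheses are symmetric in the two flows, so the results of this section apply to $\tg$ as well as to $g$.

\begin{lemma}\label{flat}
Let $t_i\to0$, $0<r_i\leq\sqrt{t_i}$ and $p_i\in\mfd$. Then $(\mfd,r_i^{-2}g(t_i),p_i)$ converges smoothly to Euclidean space.
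\end{lemma}

\begin{proof}
Further dilation preserves the conclusion, so we may take $r_i=\sqrt{t_i}$. Put $g_i=t_i^{-1}g(t_i)$. By \eqref{hyp} and Theorem \ref{shi}, every subsequence of $(\mfd,g_i,p_i)$ has a further subsequence converging smoothly to a complete manifold $(\mathcal N,g_\infty,q)$, and $\ric(g_\infty)\geq0$. We must show that this limit is Euclidean.

Let $D_i=t_i^{-1/2}d_0$. Lemma \ref{dist} gives
\[
D_i-C\sqrt\alpha\leq d_{g_i}\leq e^{(n-1)t_i}D_i.
\]
For each fixed $L$, the balls $B_{D_i}(p_i,L)$ converge to $B_{\reals^n}(0,L)$ by the Reifenberg condition. Hence
\[
d_{GH}\big(B_{g_\infty}(q,L),B_{\reals^n}(0,L)\big)\leq C\sqrt\alpha\qquad\text{for every }L>0.
\]
By Theorem \ref{colding}, $\vol B_{g_\infty}(q,L)/\vol B_{\reals^n}(0,L)\to1$ as $L\to\infty$. The equality case of the Bishop--Gromov inequality now shows that $(\mathcal N,g_\infty)$ is Euclidean.
\end{proof}

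Concretely, the injectivity radii of the rescaled metrics tend to infinity. In normal coordinates at $p_i$, these metrics and their squared distance functions converge in $C^\infty_{loc}$ to the Euclidean ones. Since the points $p_i$ are arbitrary, we also obtain
\begin{equation}\label{eps}
\eps(t):=\sup_{0<\tau\leq t}\tau\Big(\sup_\mfd|\riem(g(\tau))|+\sup_{\tm}|\riem(\tg(\tau))|\Big)\to0\qquad\text{as }t\searrow0.
\end{equation}

The next lemma is the key to the proof. Here and below, $o(1)$ denotes a quantity which tends to $0$ as $t\searrow0$, uniformly in $s\in(0,t)$ and in the point $p$.

\begin{lemma}\label{volume}
Given $0<s<t$ and $p\in\mfd$, let $r=\sqrt{t-s}$ and $\psi=\exp(-d_t(p,\cdot)/r)$. If $t$ is small, then $\int_\mfd\psi\dd\mu_\tau\leq Cr^n$ for all $\tau\in[s,t]$, and
\begin{equation}\label{small}
\int_s^t\!\!\int_\mfd\psi\,|\riem|\dd\mu_\tau\dd\tau=o(1)\,r^n.
\end{equation}
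\end{lemma}

\begin{proof}
Write $V(\tau)=\int\psi\dd\mu_\tau$ and $\kappa=\int_{\reals^n}e^{-|x|}\dd x$. For $\tau\in[s,t]$ we have $\sqrt t-\sqrt\tau\leq r$, so Lemma \ref{dist} gives $d_t\geq d_\tau-C\sqrt{\eps(t)}\,r$. Using this, and then volume comparison for $g(\tau)$,
\begin{equation}\label{upper}
V(\tau)\leq e^{C\sqrt{\eps(t)}}\,|S^{n-1}|\int_0^\infty e^{-\rho/r}\sinh^{n-1}\!\rho\dd\rho=(\kappa+o(1))\,r^n.
\end{equation}
On the other hand, Lemma \ref{flat} and Fatou's lemma give $V(t)\geq(\kappa-o(1))r^n$. Since $\del_\tau\mathrm d\mu_\tau=-R\dd\mu_\tau$ and $\psi$ does not depend on $\tau$, we conclude that
\begin{equation}\label{loss}
\int_s^t\!\!\int\psi\,(R+n^2)\dd\mu_\tau\dd\tau=V(s)-V(t)+n^2\int_s^tV\dd\tau\leq o(1)\,r^n.
\end{equation}
Finally, $\sectional\geq-1$ implies that every sectional curvature $K$ satisfies $0\leq K+1\leq R+n(n-1)$. Hence $|\riem|\leq C(R+n^2)$, and \eqref{small} follows.
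\end{proof}

\section{Smoothing the isometry}\label{sec smoothing}

We now replace $\ph$ by a nearby diffeomorphism which is almost a Riemannian isometry at time $s$.

\begin{proposition}\label{smooth}
For every small $s>0$ there is a diffeomorphism $f_s:(\mfd,g(s))\to(\tm,\tg(s))$, with $|\nabla^kdf_s|$ bounded for each $k$, such that as $s\searrow0$,
\[
\delta(s):=\sup_{\tm}\big|(f_s)_*g(s)-\tg(s)\big|_{\tg(s)}\to0,\qquad s^{-1/2}\sup_{x\in\mfd}\td_s(f_s(x),\ph(x))\to0.
\]
\end{proposition}

\begin{proof}
In this proof we use the metrics $s^{-1}g(s)$ and $s^{-1}\tg(s)$. We write $d$ and $\td$ for their distances, and $\mu$ for the volume measure of the first. By Lemma \ref{dist} and $d_0=\ph^*\td_0$,
\begin{equation}\label{rough}
e^{-(n-1)s}d-C\sqrt{\eps(s)}\leq\ph^*\td\leq e^{(n-1)s}\big(d+C\sqrt{\eps(s)}\big).
\end{equation}
Fix a smooth function $\chi:\reals\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and set
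\[
P_s(x,y)=\int_\mfd\chi\big(d(x,z)^2\big)\,\td(y,\ph(z))^2\dd\mu(z),\qquad x\in\mfd,\ y\in\tm.
\]
We will take $f_s(x)$ to be the minimiser of $P_s(x,\cdot)$. For small $s$, \eqref{rough} shows that $\td(\ph(x),\ph(z))<2$ whenever $d(x,z)\leq1$. Hence $P_s(x,y)>P_s(x,\ph(x))$ if $\td(y,\ph(x))\geq4$. So minimisers exist, and they all lie within distance $4$ of $\ph(x)$.

Take any $s_i\to0$ and $x_i\in\mfd$, and use normal coordinates centred at $x_i$ and $\ph(x_i)$. In these coordinates $\ph(0)=0$. By \eqref{rough} and Lemma \ref{flat}, $|\ph(x)-\ph(z)|-|x-z|\to0$ locally uniformly as $i\to\infty$. After passing to a subsequence, $\ph$ therefore converges locally uniformly to some $A\in O(n)$. Derivatives of $P_s$ in $x$ and $y$ never fall on $\ph$, so
\[
P_{s_i}(x,y)\to\int_{\reals^n}\chi(|x-z|^2)\,|y-Az|^2\dd z=a|y-Ax|^2+b\qquad\text{in }C^\infty_{loc},
\]
where $a,b>0$ depend only on $n$ and $\chi$. Thus for large $i$ and $|x|<1$, the Hessian of $P_{s_i}(x,\cdot)$ is at least $a\,\mathrm{Id}$ on the ball $\{|y|<6\}$, which contains all the minimisers. So there is a unique minimiser $f_{s_i}(x)$. By the implicit function theorem it depends smoothly on $x$, and $f_{s_i}\to A$ in $C^1$ near the origin.

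The sequences $s_i$ and $x_i$ were arbitrary. Hence $f_s$ is well defined and smooth for all small $s$, and
\[
\sup_\mfd|f_s^*\tg(s)-g(s)|_{g(s)}\to0,\qquad\sup_\mfd\td(f_s,\ph)\to0.
\]
By Shi's estimates, each derivative of $P_s$ in the coordinates above is bounded independently of the centre. Together with the Hessian bound, this bounds each $|\nabla^kdf_s|$.

It remains to see that $f_s$ is a diffeomorphism. Since $f_s^*\tg(s)\geq\frac12g(s)$ and $g(s)$ is complete, $f_s$ is a covering map. Since $\td(f_s,\ph)$ is less than the injectivity radius, $f_s$ is homotopic to the homeomorphism $\ph$. It is therefore surjective on fundamental groups, and so has one sheet.
\end{proof}

\section{An estimate for the Ricci-DeTurck flow}\label{sec rdf}

Let $\hg=\tg+h$ be a smooth solution of \eqref{rdf}, and measure all tensors with $\tg(t)$. By Shi's formula \cite[Lemma 2.1]{Shi89}, equation \eqref{rdf} reads
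\[
\del_t\hg_{ij}=\hg^{ab}\tn_a\tn_b\hg_{ij}-\hg^{ab}\tg^{pq}\big(\hg_{ip}\widetilde R_{jaqb}+\hg_{jp}\widetilde R_{iaqb}\big)+\big(\hg^{-1}*\hg^{-1}*\tn\hg*\tn\hg\big)_{ij}.
\]
Where $h=0$, the curvature term equals $-2\ric(\tg)=\del_t\tg$. So as long as $|h|\leq\frac12$,
\begin{equation}\label{heq}
\big|\del_th-\hg^{ab}\tn_a\tn_bh\big|\leq C|\trm||h|+C|\tn h|^2,\qquad|W|\leq C|\tn h|.
\end{equation}

\begin{lemma}\label{energy}
There is $\eta_0(n)>0$ such that if $|h|\leq\eta_0$, then for every compactly supported Lipschitz function $\zeta\geq0$ on $\tm$,
\[
\frac{\mathrm d}{\mathrm dt}\int\zeta^2|h|^2\dd\tmu_t\leq C\int\big(|\tn\zeta|^2+\zeta^2|\trm|\big)|h|^2\dd\tmu_t.
\]
\end{lemma}

\begin{proof}
The time derivatives of the norm and of the measure contribute at most $C\int\zeta^2|\trm||h|^2$. We use \eqref{heq} and integrate by parts once, noting that $|\tn\hg^{-1}|\leq C|\tn h|$. This bounds the left-hand side by
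\[
\int\Big(-(2-C\eta_0)\,\zeta^2|\tn h|^2+C\zeta|\tn\zeta||h||\tn h|+C\zeta^2|\trm||h|^2\Big)\dd\tmu_t.
\]
Choose $\eta_0\leq\frac12$ so that $C\eta_0\leq1$, and apply Young's inequality to the middle term.
\end{proof}

Fix $\eta=\eta(n)>0$ no larger than $\eta_0$ and the constants $\eta_1,\eta_2$ of Propositions \ref{exist} and \ref{grad}. We can now prove the estimate that we need.

\begin{proposition}\label{stable}
There are $\Lambda(n)\geq2$ and $T_0\in(0,\min\{T,1\}]$ with the following property. Let $0<s<T_1\leq T_0$, and let $\hg=\tg+h$ solve \eqref{rdf} on $\tm\times[s,T_1]$ with
\[
m:=\sup_{\tm\times[s,T_1]}|h|\leq\eta.
\]
Then $m\leq\Lambda\sup_{\tm}|h(s)|$, and
\begin{equation}\label{dh}
|\tn h(t)|\leq\frac{Cm}{\sqrt{t-s}}\qquad\text{for }t\in(s,T_1].
\end{equation}
\end{proposition}

\begin{proof}
We take $T_0$ small, and in particular so that $\eps(T_0)\leq1$. If $\rho^2=(t-s)/2$, then $|\trm|\leq\rho^{-2}$ on $[t-\rho^2,t]$, so \eqref{dh} follows from Proposition \ref{grad}.

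Let $\delta=\sup|h(s)|$. We may assume that $m>2\delta$. Choose $(p,t)$ with $|h|(p,t)\geq m/2$, so that $t>s$, and put
\[
r=\sqrt{t-s},\qquad\psi=\exp\big(-\td_t(p,\cdot)/r\big),\qquad E(\tau)=\int_{\tm}\psi\,|h|^2\dd\tmu_\tau.
\]
By \eqref{dh}, $|h(t)|\geq m/4$ on a ball $\widetilde B_t(p,cr)$. By Lemma \ref{flat}, this ball has volume at least $cr^n$ if $T_0$ is small. Therefore
\begin{equation}\label{lower}
E(t)\geq c\,m^2r^n.
\end{equation}

We next bound $E(t)$ from above. For $\tau\in[s,t]$ we have $\tg(t)\leq C\tg(\tau)$ by Lemma \ref{dist}, and hence $|\tn\sqrt\psi|^2_{\tg(\tau)}\leq Cr^{-2}\psi$ almost everywhere. Apply Lemma \ref{energy} with $\zeta=(\sqrt\psi-\lambda)_+$, integrate in time, and let $\lambda\searrow0$. This gives
\[
E(\tau)\leq E(s)+\frac C{r^2}\int_s^\tau E(\sigma)\dd\sigma+Cm^2\int_s^t\!\!\int\psi\,|\trm|\dd\tmu_\sigma\dd\sigma\qquad\text{for }\tau\in[s,t].
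\]
By Lemma \ref{volume}, $E$ is bounded, $E(s)\leq C\delta^2r^n$, and the last term is $o(1)m^2r^n$. The interval $[s,t]$ has length $r^2$, so Gr\"onwall's inequality yields
\[
E(t)\leq C\big(\delta^2+o(1)\,m^2\big)r^n.
\]
Comparing with \eqref{lower}, we find $m^2\leq C\delta^2+o(1)m^2$. The factor $o(1)$ does not depend on $h$, and is uniform in $s$ and $p$. We may therefore fix $T_0$ so that it is at most $\frac12$ whenever $t\leq T_0$. Then $m^2\leq2C\delta^2$.
\end{proof}

\section{Proof of uniqueness}\label{sec unique}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_s$ and $\delta(s)$ be as in Proposition \ref{smooth}, and take $s<T_0$ so small that $\Lambda\delta(s)<\eta$. On $[s,T_0]$ both flows have bounded geometry, by \eqref{hyp} and Shi's estimates. Proposition \ref{exist} therefore gives diffeomorphisms $F^s_t$, $t\in[s,T_1]$, which solve \eqref{hmhf} with $F^s_s=f_s$. The tensor $h=(F^s_t)_*g(t)-\tg(t)$ satisfies $\sup|h|\leq\eta$, with equality unless $T_1=T_0$. By Proposition \ref{stable}, $\sup|h|\leq\Lambda\delta(s)<\eta$. Hence $T_1=T_0$, and
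\begin{equation}\label{bilip}
(1-\Lambda\delta(s))\,\tg(t)\leq(F^s_t)_*g(t)\leq(1+\Lambda\delta(s))\,\tg(t)\qquad\text{for }t\in[s,T_0].
\end{equation}

Now fix $t\in(0,T_0]$ and let $s\searrow0$. By \eqref{heq} and \eqref{dh}, we have $|\del_\tau F^s_\tau|_{\tg(\tau)}\leq C\delta(s)(\tau-s)^{-1/2}$. Since $\tg(t)\leq C\tg(\tau)$ for $\tau\leq t$, it follows that
\[
\td_t\big(F^s_t(x),\ph(x)\big)\leq C\,\td_s\big(f_s(x),\ph(x)\big)+C\delta(s)\int_s^t\frac{\mathrm d\tau}{\sqrt{\tau-s}}\ \longrightarrow\ 0
\]
for every $x\in\mfd$. Together with \eqref{bilip}, this gives
\[
\td_t(\ph(x),\ph(y))=\lim_{s\searrow0}\td_t\big(F^s_t(x),F^s_t(y)\big)=d_t(x,y)\qquad\text{for all }x,y\in\mfd.
\]
By the Myers--Steenrod theorem, $\ph$ is a diffeomorphism and $\ph^*\tg(t)=g(t)$. This holds for every $t\leq T_0$. On $[T_0,T]$, the flows $g$ and $\ph^*\tg$ are complete, have bounded curvature and agree initially, so they coincide by Theorem \ref{classical}.
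\end{proof}

\section{Ricci curvature lower bounds}\label{sec ricci}

The bound $\sectional\geq-1$ was used only to obtain $\ric\geq-(n-1)$, and to deduce \eqref{small} from \eqref{loss}. Theorem \ref{ricci} therefore follows from the next lemma.

\begin{lemma}
The estimate \eqref{small} holds under the hypotheses of Theorem \ref{ricci}.
\end{lemma}

\begin{proof}
If $s\geq t/2$, then $|\riem|\leq\eps(t)r^{-2}$ on $[s,t]$, and \eqref{small} follows from \eqref{upper}. So suppose that $s<t/2$. Then $\sqrt t\leq\sqrt2\,r$, and the proofs of \eqref{upper} and \eqref{loss} apply on the whole of $(0,t]$. Since $|\ric|\leq C(R+n^2)$, we get
\[
I:=\int_0^t\!\!\int\psi\,|\ric|\dd\mu_\tau\dd\tau=o(1)\,r^n.
\]

The Ricci tensor solves the linear system $\del_\tau\ric=\Delta\ric+\riem*\ric$. For small $\tau$, rescale $B_\tau(x,\sqrt\tau)\times[\tau/2,\tau]$ to unit size and use normal coordinates for $g(\tau)$. By Lemma \ref{flat} and Shi's estimates, the system is then uniformly parabolic, and each derivative of its coefficients is bounded in terms of $n$. The interior estimate for linear parabolic systems gives
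\[
\tau|\nabla^2\ric|(x,\tau)\leq C\tau^{-1-n/2}\int_{\tau/2}^\tau\int_{B_\tau(x,\sqrt\tau)}|\ric|\dd\mu_\sigma\dd\sigma.
\]
For $\tau\leq t$, the balls $B_\tau(x,\sqrt\tau)$ have $\mu_\tau$-volume at most $C\tau^{n/2}$, and $\psi$ varies on them by at most a factor $C$. Applying Fubini's theorem in space and then in time, we obtain
\begin{equation}\label{hess}
\int_0^t\!\!\int\psi\,\tau|\nabla^2\ric|\dd\mu_\tau\dd\tau\leq\int_0^t\frac C\tau\int_{\tau/2}^\tau\int\psi\,|\ric|\dd\mu_\sigma\dd\sigma\dd\tau\leq CI.
\end{equation}

The variation formula for the curvature tensor gives $|\del_\tau\riem|\leq C|\nabla^2\ric|+C|\riem||\ric|$. For small $t$ we have $\tau|\riem|\leq1$, so at each point of $\mfd$ and for almost every $\tau$,
\[
\del_\tau\big(\tau|\riem|\dd\mu_\tau\big)\geq\big(|\riem|-C\tau|\nabla^2\ric|-C|\ric|\big)\dd\mu_\tau.
\]
Multiply by $\psi$ and integrate over $\mfd\times[s,t]$. The boundary term at time $s$ has a favourable sign, so by \eqref{eps} and \eqref{hess},
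\[
\int_s^t\!\!\int\psi\,|\riem|\dd\mu_\tau\dd\tau\leq\eps(t)V(t)+CI=o(1)\,r^n.\qedhere
\]
\end{proof}

\appendix
\section{Standard results}

Here we state the results quoted above. All manifolds are connected and of dimension $n$.

\begin{lemma}[Distance distortion; {\cite[Lemma 8.3]{Per02}, \cite[Lemma 3.1]{ST21}}]\label{dist}
Let $g(\tau)$, $\tau\in(0,t]$, be a complete Ricci flow with $\ric\geq-(n-1)$ and $|\riem|\leq a/\tau$. Then for $0<s\leq t$ we have $g(t)\leq e^{2(n-1)(t-s)}g(s)$ and
\[
d_s-C\sqrt a\,\big(\sqrt t-\sqrt s\big)\leq d_t\leq e^{(n-1)(t-s)}d_s.
\]
The last two inequalities also hold for $s=0$, with $d_0=\lim_{s\searrow0}d_s$.
\end{lemma}

\begin{theorem}[Shi's estimates and Cheeger--Gromov compactness; \cite{Shi89,Ham95}]\label{shi}
If a complete Ricci flow satisfies $|\riem|\leq K\rho^{-2}$ on $[t-\rho^2,t]$, then $|\nabla^k\riem|\leq C(n,k,K)\rho^{-2-k}$ at time $t$.

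A sequence of complete pointed manifolds, with a uniform bound on $|\nabla^k\riem|$ for each $k\geq0$ and a uniform positive lower bound on the injectivity radius, has a subsequence converging smoothly to a complete pointed manifold.
\end{theorem}

\begin{theorem}[Colding \cite{Col97}]\label{colding}
For every $\theta>0$ there is $\beta(n,\theta)>0$ such that the following holds. If a ball $B(q,L)$ in a complete manifold with $\ric\geq0$ satisfies $d_{GH}(B(q,L),B_{\reals^n}(0,L))<\beta L$, then $\vol B(q,L)\geq(1-\theta)\vol B_{\reals^n}(0,L)$.
\end{theorem}

\begin{proposition}[Short-time existence; see {\cite[Proposition A.9]{BK22}}]\label{exist}
There is $\eta_1(n)>0$ such that the following holds for $0<\eta\leq\eta_1$. Let $(\mfd,g(t))$ and $(\tm,\tg(t))$, $t\in[s,T_0]$, be complete Ricci flows with injectivity radius bounded below and with each $|\nabla^k\riem|$ bounded. Let $f:\mfd\to\tm$ be a diffeomorphism with each $|\nabla^kdf|$ bounded and with $\sup|f_*g(s)-\tg(s)|<\eta$. Then there are $T_1\in(s,T_0]$ and a smooth family of diffeomorphisms $F_t$, $t\in[s,T_1]$, solving \eqref{hmhf} with $F_s=f$, such that
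\[
\sup_{\tm\times[s,T_1]}|(F_t)_*g(t)-\tg(t)|\leq\eta,
\]
with equality unless $T_1=T_0$.
\end{proposition}

The cited result is numbered A.24 in the arXiv version of \cite{BK22}. We have stated it with the solution continued as far as possible, and no lower bound for $T_1-s$ is asserted. Indeed, \eqref{hmhf} is a semilinear parabolic system on manifolds of bounded geometry, so its solution exists, with bounded derivatives, for as long as $|dF|$ stays bounded. One stops when the supremum above first reaches $\eta$. Until then $F_t$ is a covering map homotopic to $f$, and hence a diffeomorphism.

\begin{proposition}[Interior gradient estimate; see {\cite[Appendix A]{BK22}}]\label{grad}
There is $\eta_2(n)>0$ such that the following holds. Let $\tg$ be a complete Ricci flow on $[t-\rho^2,t]$ with $|\trm|\leq\rho^{-2}$, and let $\tg+h$ be a smooth solution of \eqref{rdf} on this interval with $m:=\sup|h|\leq\eta_2$. Then $|\tn h(t)|\leq Cm/\rho$.
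\end{proposition}

This is the usual Bernstein estimate. For $\rho=1$, a large constant $N(n)$ and small $m>0$, the function $G=m^{-4}(Nm^2+|h|^2)|\tn h|^2$ satisfies $(\del_t-\hg^{ab}\tn_a\tn_b)G\leq C-cG^2$ on the second half of the interval. A cutoff then gives $G\leq C$ at the final time.

\begin{theorem}[\cite{MS39}; \cite{Ham82,CZ06}]\label{classical}
A distance-preserving bijection between Riemannian manifolds is a smooth Riemannian isometry. Two complete Ricci flows of bounded curvature on $\mfd\times[a,b]$ which agree at time $a$ agree on $[a,b]$.
\end{theorem}

\end{document}
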